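\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\Nx{\nabla_x}
\def\Dx{\Delta_x}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\HH{\mathbb H}
\def\KK{\mathbb K}
\def\VV{\mathbb V}
\def\XX{\mathbb X_\delta}
\def\wto{\rightharpoonup}
\def\Pr{\operatorname{Pr}}
\def\tr{\operatorname{tr}}
\def\divv{\operatorname{div}}
\def\dist{\operatorname{dist}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Two-sided entropy estimates]{Two-sided entropy estimates for uniform attractors with arbitrary translation-bounded external forces}
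\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 3D damped wave equation with a nonlinearity of up to quintic growth and the 2D Navier--Stokes system, both in smooth bounded domains with Dirichlet boundary conditions. The external force is only assumed translation bounded, and for the wave equation it may be a measure with atoms. We prove that a strong uniform attractor exists if and only if the bounded solution of the linear equation with the same force has precompact range. In this case the Kolmogorov entropy of the set of backward trajectories on the attractor equals that of the linear problem, up to a rescaling of $\eb$ and a term $D\log_2(1/\eb)$. This contains the upper bounds of Xiong, Kostianko, Sun and Zelik and solves the problem on atomic measures posed by them. To include the quintic case, we establish the energy-to-Strichartz estimate for the quintic wave equation in an arbitrary smooth bounded domain.
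\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

An autonomous dissipative PDE in a bounded domain usually has a global attractor of finite fractal dimension. The picture changes when the equation is driven by a time-dependent force,
\begin{equation}\label{1.eq}
\Dt u=A(u)+g(t),\qquad u\big|_{t=\tau}=u_\tau\in E.
\end{equation}
Following Chepyzhov and Vishik \cite{CV}, one then considers all forces from the hull $\Cal H(g)$, that is, the time shifts of $g$ and their limits. The uniform attractor $\Cal A$ is the minimal compact set which attracts bounded sets uniformly with respect to these forces. It inherits the complexity of $g$ and is often infinite-dimensional, so its size is measured by the Kolmogorov entropy $\HH_\eb(\Cal A,E)$.

Translation boundedness of $g$ normally yields an attractor in the weak topology of $E$. It does not suffice for the strong topology, and a number of sufficient conditions have been found: translation compactness \cite{CV}, normality and its weak version for parabolic equations (see \cite{LWZ,Z15}), and space or time regularity for wave equations \cite{Z15,SZ}.

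For translation-compact forces, $\HH_\eb(\Cal A,E)$ is estimated in \cite{CV} through the entropy of the hull. The closest work to ours is that of Xiong, Kostianko, Sun and Zelik \cite{XKSZ}, who went beyond translation compactness and proved that
\begin{equation}\label{1.old}
\HH_\eb(\Cal A,E)\le D\log_2\frac{R_0}\eb+\HH_{\eb/K}\Big(\Pr(\eb)\Cal H(g)\big|_{[0,L\log_2(R_0/\eb)]}\Big).
\end{equation}
Here $\Pr(\eb)$ is a smoothing operator in space and time which is adapted to $g$. They verified \eqref{1.old} for the Navier--Stokes system with weakly normal forces, and for the damped wave equation
\begin{equation}\label{1.wave}
\Dt^2u+\gamma\Dt u-\Dx u+u+f(u)=\mu,\qquad x\in\Omega\subset\R^3,
\end{equation}
with weakly regular, uniformly non-atomic measures $\mu$. In the latter case, either $f$ is sub-quintic and the boundary conditions are Dirichlet, or $f$ is quintic and they are periodic. Another upper bound for sub-quintic $f$ and smoother forces, which depends only on norms of the force, is given in \cite{XS}. See also \cite{MCL} for finite-dimensionality with infinite-dimensional spaces of symbols, and \cite{Z23} for a survey.

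Several questions are left open by these results. The conditions on the force are only sufficient, and \eqref{1.old} comes with no lower bound. If $\mu$ has atoms, $\Cal A$ may be larger than the union of the bounded complete trajectories \cite{SZ}, and estimating its entropy is posed as an open problem in \cite[Remark 7.4]{XKSZ}, even for translation-compact $\mu$. Finally, the quintic Dirichlet problem is excluded because no bound of the Strichartz norm in terms of the energy was available for it, see \cite{SZ,MSSZ,XKSZ}. Its attractor was constructed in the autonomous case \cite{KSZ} with the help of a Lyapunov function.

Our aim is to answer these questions. We look at the force only through its \emph{linear response} $v$, the bounded solution of the equation with the nonlinearity removed. Let $\VV$ be the hull of $v$ and let $\KK$ be the set of backward trajectories on the attractor. Both are considered in a space $\XX$ with an exponentially weighted norm on the half-line $t\le0$. For every translation-bounded force we prove that
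\begin{equation}\label{1.crit}
\text{a strong uniform attractor exists}\iff\text{the response has precompact range in }E,
\end{equation}
and that in this case
\begin{equation}\label{1.main}
\HH_{K\eb}(\VV,\XX)\le\HH_\eb(\KK,\XX)\le D\log_2\frac{R_0}\eb+\HH_{\eb/K}(\VV,\XX).
\end{equation}
Since $\HH_\eb(\Cal A,E)\le\HH_\eb(\KK,\XX)$, the right-hand side also bounds the entropy of $\Cal A$, and this bound implies \eqref{1.old}. The lower bound cannot be transferred from $\KK$ to $\Cal A$: we exhibit one force for which $\Cal A$ lies in a plane if $f=0$ and is infinite-dimensional if $f(u)=u^5$.

The rest of the text is arranged in the following way.

Section \ref{s2} introduces the linear response of a measure and its hull. Subtracting a solution of the linear equation is a classical device, and in \cite{XKSZ} it is applied to the part $(1-\Pr(\eb))g$ of the force. We apply it to the whole force.

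Section \ref{s3} contains an abstract theorem which gives \eqref{1.main}. It takes the place of \cite[Theorem 3.7]{XKSZ}. The covering argument is a variant of the usual iteration \cite{CV}, applied to pieces of trajectories as in \cite{MP,CL}. Exponentially weighted metrics on the hull are discussed in \cite{Z23}.

In Section \ref{s4} we prove the energy-to-Strichartz estimate in any smooth bounded domain (Theorem \ref{Th4.es}). We use induction on energy \cite{Bou} and concentration-compactness \cite{BG}. Concentrating waves in curved geometries were studied in \cite{GG,Lau} and recently, outside obstacles and under a non-reconcentration assumption on the rays, in \cite{LL}. Two observations allow us to dispense with geometric assumptions. It is enough to work on time intervals whose length tends to zero, and on such intervals refocusing is excluded by commuting the equation with Lorentz boosts \cite{Kl} made tangent to the boundary.

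In Sections \ref{s5} and \ref{s6} we prove \eqref{1.crit} and \eqref{1.main} for the wave equation and for the Navier--Stokes system respectively (Theorems \ref{Th5.main} and \ref{Th6.main}). For the wave equation we also obtain a representation formula for $\Cal A$ which remains valid in the presence of atoms. Section \ref{s7} is devoted to examples.

\section{Preliminaries. The linear response and its hull}\label{s2}

For a subset $\Cal K$ of a normed space $Y$, the entropy $\HH_\eb(\Cal K,Y)$ is the binary logarithm of the least number of closed $\eb$-balls which cover $\Cal K$. The fractal dimension is $\dim_f\Cal K=\limsup_{\eb\to0}\HH_\eb(\Cal K,Y)/\log_2(1/\eb)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$, $\wto$ for weak convergence, and $Q$ for various increasing functions.

Let $\R_-=(-\infty,0]$ and $I_k=[-k-1,-k]$. We identify a function $u$ on $\R_-$ with the sequence of its pieces $u_k=u(\cdot-k)|_{I_0}$, $k\ge0$. Given Banach spaces $X$, $E$ and $\delta>0$, we denote by $\XX$ the space of pairs $(u,\xi)$, where $u=(u_k)_{k\ge0}\subset X$ and $\xi\in E$, with finite norm
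\begin{equation}\label{2.norm}
\|(u,\xi)\|_{\XX}=\|\xi\|_E+\sup_{k\ge0}e^{-\delta k}\|u_k\|_X.
\end{equation}

In the rest of this section and in Sections \ref{s4} and \ref{s5}, $\Omega\subset\R^3$ is a smooth bounded domain, the boundary conditions are Dirichlet, and
$$
E=H^1_0(\Omega)\times L^2(\Omega),\quad \xi_u=(u,\Dt u),\quad \|\xi_u\|_E^2=\|\Nx u\|^2+\|\Dt u\|^2,\quad X=C(I_0;L^6(\Omega)).
$$
Let $e_n$, $\lambda_n$ be the eigenfunctions and eigenvalues of $-\Dx$, let $P_N$ be the orthoprojector onto the first $N$ eigenfunctions, and let $Q_N=1-P_N$.

We put $\Box=\Dt^2-\Dx$ and $S(I)=L^5(I;L^{10})$. By \cite[Theorem 1.1]{BSS} and the Duhamel formula, if $|I|\le2$ and $t_0\in I$, then
\begin{equation}\label{2.str}
\|\xi_y\|_{C(I;E)}+\|y\|_{L^{7/2}(I;L^{14})}\le C\big(\|\xi_y(t_0)\|_E+\|\Box y\|_{L^1(I;L^2)}\big).
\end{equation}
The norms of $L^4(I;L^{12})$ and $S(I)$ obey the same bound, because
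\begin{equation}\label{2.int}
\|y\|_{L^4L^{12}}\le\|y\|_{L^\infty L^6}^{1/8}\|y\|_{L^{7/2}L^{14}}^{7/8},\qquad
\|y\|_{S}^5\le\|y\|_{L^\infty L^6}\|y\|^4_{L^4L^{12}}.
\end{equation}
In $\R^3$, and by odd reflection in a half-space, these estimates hold with $I=\R$.

Let $M_b$ be the space of $L^2(\Omega)$-valued Borel measures $\nu$ on $\R$ with $\|\nu\|_{M_b}=\sup_t|\nu|([t,t+1])<\infty$, and let $T(h)$ be the time shift, $(T(h)\nu)(t)=\nu(t+h)$. The hull $\Cal H(\mu)$ of $\mu\in M_b$ is the closure of $\{T(h)\mu\}_{h\in\R}$ in the local weak-star topology. It is bounded in $M_b$, shift invariant, compact and metrizable, see \cite{SZ}.

Let $\gamma>0$, let $\Cal L=\Box+\gamma\Dt+1$, and let $\Sigma(t)$ be the semigroup in $E$ generated by the equation $\Cal Ly=0$. We fix $\beta>0$ such that $\|\Sigma(t)\|\le Ce^{-\beta t}$, and any $\delta\in(0,\beta)$. The \emph{linear response} of $\nu\in M_b$ is the bounded solution $v_\nu$ of $\Cal Lv_\nu=\nu$ given by
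\begin{equation}\label{2.v}
\xi_{v_\nu}(t)=\int_{(-\infty,t)}\Sigma(t-s)\big(0,\nu(ds)\big).
\end{equation}
By dominated convergence, $\xi_{v_\nu}$ is left-continuous in $E$ and $v_\nu\in C(\R;H^1_0)$. Only the velocity jumps at the atoms of $\nu$. Estimate \eqref{2.str} and the Minkowski inequality give
\begin{equation}\label{2.vb}
\|\xi_{v_\nu}(t)\|_E+\|v_\nu\|_{L^{7/2}(t,t+1;L^{14})}\le C\|\nu\|_{M_b},\qquad t\in\R.
\end{equation}
We fix $\mu\in M_b$ and write $v=v_\mu$. We say that pairs $(z_n,\zeta_n)$ \emph{converge weakly} to $(z,\zeta)$ if $z_n\to z$ in $C_{loc}(\R_-;L^2)$ and $\zeta_n\wto\zeta$ in $E$.

\begin{definition}
The \emph{response hull} $\VV$ of $\mu$ is the closure, with respect to this convergence, of the orbit
$$
\VV_0=\big\{\big(T(h)v|_{\R_-},\,\xi_v(h)\big):\ h\in\R\big\}.
$$
The weak closure of $\{\xi_v(t):t\in\R\}$ in $E$ is denoted by $\Cal A_{lin}$.
\end{definition}

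The second component has to be recorded separately. If atoms of the shifted measures approach $t=0$, the limit velocity is not determined by the limit trajectory.

\begin{lemma}\label{Lem2.hull}
1) The set $\VV$ is compact with respect to weak convergence. If $(z,\zeta)\in\VV$, then $z=v_\nu|_{\R_-}$ for some $\nu\in\Cal H(\mu)$.

2) If $\nu\in\Cal H(\mu)$, then $(v_\nu|_{\R_-},\xi_{v_\nu}(0))\in\VV$. In particular, $\xi_{v_\nu}(t)\in\Cal A_{lin}$ for all $t$.

3) $\HH_\eb(\VV,\XX)=\HH_\eb(\VV_0,\XX)$. If $\Cal A_{lin}$ is compact in $E$, then $\VV$ is compact in $\XX$.
\end{lemma}

\begin{proof}
The function $v$ is bounded in $H^1_0$ and Lipschitz in $L^2$, so compactness follows from the Arzel\`a--Ascoli theorem. Let $T(h_n)\mu\to\nu$. Passing to a subsequence, we may assume that the variations $|T(h_n)\mu|$ converge weakly-star to a measure $m$. For $\psi\in E$, formula \eqref{2.v} expresses $(\xi_v(t+h_n),\psi)_E$ as the integral of a fixed $L^2$-valued function of $s$ against $T(h_n)\mu$. This function decays exponentially and is continuous except for a jump at $s=t$. There is no jump if the second component of $\psi$ vanishes. Hence $v(t+h_n)\wto v_\nu(t)$ for all $t$, which proves 1), and $\xi_v(t+h_n)\wto\xi_{v_\nu}(t)$ whenever $m(\{t\})=0$. Thus $(T(t)v_\nu|_{\R_-},\xi_{v_\nu}(t))\in\VV$ for all but countably many $t$. Letting $t\uparrow0$ and using left-continuity, we obtain 2).

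The norm \eqref{2.norm} is lower semicontinuous along weakly convergent sequences in $\VV$, so closed balls which cover $\VV_0$ also cover $\VV$. If $\Cal A_{lin}$ is compact, all values $z(t)$ lie in a compact subset of $L^6$. Then weak convergence in $\VV$ implies that $z_n\to z$ in $C_{loc}(\R_-;L^6)$ and $\zeta_n\to\zeta$ in $E$. Thanks to the weight, this is convergence in $\XX$.
\end{proof}

\section{Two-sided entropy estimates: an abstract scheme}\label{s3}

In this section $E$ and $W\subset X\subset X_0$ are Banach spaces, the embeddings are continuous, and the embedding $W\subset X_0$ is compact. We are also given a bounded linear operator $\tr:W\to E$ and numbers $0<\delta<\beta$.

Let $\KK\subset\XX$. Assume that to every $a=(u,\xi)\in\KK$ there corresponds a sequence $w=(w_k)_{k\ge0}\subset W$ with $\|w_k\|_W\le R$, where $R$ is independent of $a$ and $k$. We set
$$
\pi a=(z,\zeta):=(u-w,\ \xi-\tr w_0),\qquad \VV:=\pi\KK.
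$$
In the applications, $u$ is a trajectory, $z$ is the linear response and $w$ is the contribution of the nonlinearity. For two elements $a,a'\in\KK$ we write $\bar u=u-u'$, $\bar w=w-w'$ and $\bar z=z-z'$.

\begin{theorem}\label{Th3.main}
Assume that, for all $a,a'\in\KK$, $k\ge0$ and $\eta>0$,
\begin{gather}
\|\bar w_k\|_W\le\sum_{j\ge k}e^{-\beta(j-k)}\big(\eta\|\bar u_j\|_X+C_\eta\|\bar u_j\|_{X_0}\big),\label{3.A}\\
\|\bar w_k\|_W\le C\big(\|\bar w_{k+1}\|_W+\|\bar z_k\|_X\big),\label{3.B}
\end{gather}
with constants independent of $a$, $a'$ and $k$. Then there are $K$, $D$ and $R_0$ such that \eqref{1.main} holds for all $0<\eb\le R_0/2$.
\end{theorem}

\begin{proof}
For a pair $a,a'\in\KK$, put
$$
\rho=\|\pi a-\pi a'\|_{\XX},\qquad d_k=\sup_{j\ge k}e^{-\delta j}\|\bar w_j\|_W,\qquad n_k=\sup_{j\ge k}e^{-\delta j}\|\bar w_j\|_{X_0}.
$$
Since $\delta<\beta$, inequality \eqref{3.A} with $\eta=1$ gives $d_0\le C\|a-a'\|_{\XX}$. So $\pi$ is Lipschitz on $\KK$, and the lower bound in \eqref{1.main} follows.

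Substituting $\bar u=\bar z+\bar w$ into \eqref{3.A}, we get
$$
d_k\le(1-e^{\delta-\beta})^{-1}\big(\eta(\rho+Cd_k)+C_\eta(C\rho+n_k)\big).
$$
As $d_k$ is finite, we may fix a small $\eta$ and absorb it on the left. Together with \eqref{3.B}, this yields a constant $L$ such that
\begin{equation}\label{3.two}
d_k\le L(\rho+n_k),\qquad d_k\le L(\rho+d_{k+1}),\qquad k\ge0.
\end{equation}

Fix a small $\sigma>0$. We call a subset of $\KK$ a \emph{$k$-cell} if $\rho\le\sigma$ and $n_k\le\sigma$ for every pair of its elements. We always have $n_m\le CRe^{-\delta m}$. Hence, for $m=\lceil\delta^{-1}\ln(CR/\sigma)\rceil$, the preimage under $\pi$ of any ball of radius $\sigma/2$ is an $m$-cell.

In a $(k+1)$-cell, \eqref{3.two} gives first $d_{k+1}\le2L\sigma$ and then $d_k\le L(1+2L)\sigma$. Therefore, as $a$ runs through this cell, the elements $\sigma^{-1}e^{-\delta k}w_k$ stay in one ball of radius $L(1+2L)$ in $W$. By compactness, such a ball is a union of $N$ sets of diameter at most one in $X_0$, where $N$ depends neither on $k$ nor on $\sigma$. Thus every $(k+1)$-cell is a union of $N$ $k$-cells.

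After $m$ steps we have covered $\KK$ by $0$-cells, and the logarithm of their number is at most $m\log_2N+\HH_{\sigma/2}(\VV,\XX)$. In a $0$-cell,
$$
\|a-a'\|_{\XX}\le\rho+Cd_0\le(1+2CL)\sigma.
$$
The choice $\sigma=\eb/(1+2CL)$ completes the proof.
\end{proof}

\section{The energy-to-Strichartz estimate in a bounded domain}\label{s4}

We begin with the model equation and its energy,
\begin{equation}\label{4.eq}
\Box u+u^5=0,\quad u\big|_{\partial\Omega}=0,\qquad \Cal E(u)=\frac12\|\xi_u\|_E^2+\frac16\|u\|_{L^6}^6.
\end{equation}
Functions on a domain are always extended by zero to $\R^3$. We rely on three known facts.

(I) For any data in $E$, problem \eqref{4.eq} has a unique global solution such that $\xi_u\in C(\R;E)$ and $u\in S(I)$ for every bounded $I$. Its energy is conserved \cite{BLP}.

(II) In $\R^3$ the same is true for data in $\dot H^1\times L^2$, and moreover $u\in S(\R)$, see \cite{SS,BS,BG}. By odd reflection, this also holds in a half-space.

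(III) Let $\varphi_n$ be bounded in $\dot H^1(\R^3)$ and let $\|\varphi_n\|_{L^6}\ge c>0$. Then, along a subsequence, there are $h_n>0$ and $x_n\in\R^3$ such that $h_n^{1/2}\varphi_n(x_n+h_n\,\cdot)$ has a non-zero weak limit in $\dot H^1$, see \cite{Ger}. The $L^2$-norm of the rescaled function is $h_n^{-1}\|\varphi_n\|$, so $h_n\to0$ if $\|\varphi_n\|\to0$.

\begin{theorem}\label{Th4.es}
For every smooth bounded domain $\Omega\subset\R^3$ there is an increasing function $Q$ such that all solutions of \eqref{4.eq} satisfy
$$
\|u\|_{L^5(0,1;L^{10}(\Omega))}\le Q(\Cal E(u)).
$$
\end{theorem}

We need two lemmas. The first is the standard stability property.

\begin{lemma}\label{Lem4.stab}
Let $\kappa\ge0$. For every $M$ there is $\eta(M)>0$ with the following property. Let $|I|\le2$, $t_0\in I$, and let $u,\tilde u\in S(I)$ be finite energy solutions of $\Box u+\kappa u^5=G$ and $\Box\tilde u+\kappa\tilde u^5=\tilde G$ with the same data at $t_0$. If $\|\tilde u\|_{S(I)}\le M$ and $\|G-\tilde G\|_{L^1(I;L^2)}\le\eta(M)$, then $\|u\|_{S(I)}\le M+1$.
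\end{lemma}

\begin{proof}
Split $I$ into a number of intervals, depending only on $M$, on each of which $\|\tilde u\|_S\le c$ with a small fixed $c$. On such an interval, \eqref{2.str} shows that $Y=\|\xi_{u-\tilde u}\|_{C(E)}+\|u-\tilde u\|_S$ satisfies $Y\le C(Y_0+\eta)+C(c^4+Y^4)Y$. Here $Y_0$ is the norm of $\xi_{u-\tilde u}$ at the endpoint closest to $t_0$. If $Y_0+\eta$ is small, a continuity argument gives $Y\le2C(Y_0+\eta)$. It remains to iterate this bound.
\end{proof}

The second lemma is the key point. It says that a linear wave issued from a point cannot refocus in a short time, whatever the shape of the boundary.

\begin{lemma}\label{Lem4.key}
Let $x_n\in\overline\Omega$, $0<t_n\to0$ and $0<\sigma_n\to0$. Let $y_n$ solve $\Box y_n=0$ in $\Omega$ with data which are bounded in $E$ and supported in the ball $B(x_n,\sigma_nt_n)$. Then $\|y_n(t_n)\|_{L^6}\to0$.
\end{lemma}

\begin{proof}
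By density (doubling $\sigma_n$), we may assume that the data belong to $C_0^\infty(\Omega)$. Then $y_n$ is smooth up to the boundary. We replace $y_n$ by $t_n^{1/2}y_n(t_nt,x_n+t_nx)$, which preserves the energy and the $L^6$-norm, and denote the new function by $y$. It solves the Dirichlet problem in $\Cal O=(\Omega-x_n)/t_n$, and its data $(y_0,y_1)$ are supported in $B(0,\sigma_n)$. By the finite speed of propagation, $y$ is supported in $B(0,2)$ for $0\le t\le1$. We have to show that $\|y(1)\|_{L^6}\to0$.

{\it Step 1. An estimate in a weaker norm.} Let $H^{-1}$ be the dual of $H^1_0(\Cal O)$ with respect to the norm $\|\Nx\cdot\|$. Then $\|\divv G\|_{H^{-1}}\le\|G\|$. By the spectral theorem, every smooth $Y$ vanishing on $\partial\Cal O$ satisfies
\begin{equation}\label{4.weak}
\|Y(1)\|\le\|Y(0)\|+\|\Dt Y(0)\|_{H^{-1}}+\|\Box Y\|_{L^1(0,1;H^{-1})}.
\end{equation}
The H\"older and Sobolev inequalities give $\|y_0\|+\|y_1\|_{H^{-1}}\le C\sigma_n$. Hence
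\begin{equation}\label{4.l2}
\|y(1)\|\le C\sigma_n.
\end{equation}

{\it Step 2. Tangential boosts.} If $B(0,3)\subset\Cal O$, put $\theta=0$. Otherwise, rotate the coordinates so that the inner normal at the boundary point closest to the origin is the direction of the $x_3$-axis. For large $n$,
$$
\Cal O\cap B(0,3)=\{x\in B(0,3):\ x_3>\theta(x_1,x_2)\},\qquad \|\nabla\theta\|_{C^2}\le Ct_n.
$$
The last bound holds because $\nabla\theta(0)=0$ and $\partial\Omega$ has been dilated by the factor $1/t_n$. Fix $j\in\{1,2\}$, put $a=\partial_j\theta$, and consider
$$
Y=t(\partial_jy+a\,\partial_3y)+x_j\Dt y.
$$
The field $\partial_j+a\partial_3$ is tangent to the boundary, so $Y$ vanishes on $\partial\Cal O$. The boost $t\partial_j+x_j\Dt$ commutes with $\Box$, and $a$ depends neither on $t$ nor on $x_3$. Therefore
$$
\Box Y=\partial_3\big(2a\,\Dt y-2t\,\Nx a\cdot\Nx y-t\,y\,\Dx a\big),
$$
and $\|\Box Y\|_{H^{-1}}\le Ct_n$ for $0\le t\le1$. At $t=0$ we have
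$$
Y(0)=x_jy_1,\qquad \Dt Y(0)=\partial_jy_0+a\,\partial_3y_0+x_j\Dx y_0=\partial_3(ay_0)+\divv(x_j\Nx y_0).
$$
Thus $\|Y(0)\|+\|\Dt Y(0)\|_{H^{-1}}\le C(\sigma_n+t_n)$. Since also $\|a\,\partial_3y\|\le Ct_n$, estimate \eqref{4.weak} gives
\begin{equation}\label{4.boost}
\|\partial_jy(1)+x_j\Dt y(1)\|\le C(\sigma_n+t_n),\qquad j=1,2.
\end{equation}

{\it Step 3. Conclusion.} Suppose that $\|y(1)\|_{L^6}$ does not tend to zero. By (III) and \eqref{4.l2}, along a subsequence there are $\ell_n\to0$ and $p_n\in\R^3$ such that
$$
\ell_n^{1/2}y(1,p_n+\ell_n\,\cdot)\wto\phi\ne0\ \text{ in }\dot H^1,\qquad
\ell_n^{3/2}\Dt y(1,p_n+\ell_n\,\cdot)\wto\psi\ \text{ in }L^2.
$$
The points $p_n$ are bounded, because $y(1)$ is supported in $B(0,2)$. So we may assume that $p_n\to p=(p^1,p^2,p^3)$. Passing to the limit in \eqref{4.boost}, we find that $\partial_j\phi+p^j\psi=0$ for $j=1,2$. If $p^1=p^2=0$, then $\partial_1\phi=0$. Otherwise $p^2\partial_1\phi-p^1\partial_2\phi=0$. In either case the function $\phi\in L^6(\R^3)$ is constant along a fixed direction, so $\phi=0$. This contradiction proves the lemma.
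\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4.es}]
Call $\Cal E_0\ge0$ admissible if the solutions with $\Cal E(u)\le\Cal E_0$ are uniformly bounded in $S(0,1)$. Suppose that the supremum $\Cal E_c$ of the admissible numbers is finite. Dividing $[0,1]$ into $n$ equal parts, we find solutions $u_n$ and intervals $J_n$ such that
\begin{equation}\label{4.contr}
\Cal E(u_n)\le\Cal E_c+1/n,\qquad |J_n|=1/n,\qquad \|u_n\|_{S(J_n)}\to\infty.
\end{equation}
We pass to subsequences below without further mention.

{\it Step 1. Extraction of a profile.} By \eqref{2.str} and \eqref{2.int}, on any subinterval of $J_n$ the norm $Y=\|u_n\|_{L^4L^{12}}$ satisfies $Y\le C+C\|u_n\|_{L^\infty L^6}Y^4$. If $\|u_n\|_{L^\infty(J_n;L^6)}$ were small, a continuity argument would contradict \eqref{4.contr}. So, after a time shift, $0\in J_n$ and $\|u_n(0)\|_{L^6}\ge c>0$.

If $u_n(0)$ has a non-zero weak limit in $H^1_0(\Omega)$, we put
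$$
h_n=1,\quad x_n=0,\quad T_n=1,\quad \Omega_\infty=\Omega,\quad J=[-1,1].
$$
Otherwise $\|u_n(0)\|\to0$, and we take $h_n\to0$ and $x_n$ from (III). If $\dist(x_n,\partial\Omega)/h_n\to\infty$, then $x_n\in\Omega$, and we put $\Omega_\infty=\R^3$. If this ratio is bounded, we move $x_n$ to the closest point of $\partial\Omega$, which only translates the profile. We may then assume that the normals at $x_n$ converge, and we let $\Omega_\infty$ be the corresponding half-space. In these two cases we put $J=\R$ and $T_n=h_n^{-1}\max\{1/n,h_n^{1/2}\}$, so that
\begin{equation}\label{4.T}
T_n\to\infty,\qquad h_nT_n\to0.
\end{equation}

We now replace $u_n$ by $h_n^{1/2}u_n(h_nt,x_n+h_nx)$, which solves \eqref{4.eq} in $\Omega_n=(\Omega-x_n)/h_n$. The scaling preserves the energy and all the norms in \eqref{2.str} and \eqref{2.int}. Hence \eqref{2.str} and Lemma \ref{Lem4.stab} hold in $\Omega_n$ on the interval $J^n=[-T_n,T_n]$ with constants independent of $n$. By \eqref{4.contr},
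\begin{equation}\label{4.blow}
\|u_n\|_{S(J^n)}\to\infty.
\end{equation}

For a domain $\Cal O$, let $E(\Cal O)$ be the closure of $C_0^\infty(\Cal O)^2$ in $\dot H^1(\R^3)\times L^2(\R^3)$. Any compact subset of $\Omega_\infty$ lies in $\Omega_n$ for large $n$, and any compact subset of the exterior of $\Omega_\infty$ lies outside $\Omega_n$ for large $n$. Therefore weak limits of elements of $E(\Omega_n)$ belong to $E(\Omega_\infty)$, and each element of $E(\Omega_\infty)$ is a strong limit of elements of $E(\Omega_n)$. In particular,
$$
\xi_{u_n}(0)\wto\phi\in E(\Omega_\infty),\qquad\phi\ne0,
$$
and we may choose $\phi_n\in E(\Omega_n)$ converging strongly to $\phi$. Let $U$ be the solution of \eqref{4.eq} in $\Omega_\infty$ with data $\phi$. By (I) and (II), $U\in S(J)$.

We will also use the following observation. Let $y_n$ be solutions in $\Omega_n$ of bounded energy, either of \eqref{4.eq} or of the linear wave equation. By the Arzel\`a--Ascoli and Rellich theorems, a subsequence converges in $C_{loc}(J;L^2_{loc})$ to a distributional solution $y$ of the same equation in $\Omega_\infty$, with $\xi_y$ bounded in $E(\Omega_\infty)$. The equation shows that $(\Dt y_n,\varphi)$ is equicontinuous for each $\varphi\in C_0^\infty(\Omega_\infty)$. Hence $\xi_{y_n}(s_n)\wto\xi_y(s)$ whenever $s_n\to s$.

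{\it Step 2. The remainder.} Let $r_n$ be the solution of \eqref{4.eq} in $\Omega_n$ with data $\xi_{u_n}(0)-\phi_n$. By weak convergence and the Brezis--Lieb lemma \cite{BL},
$$
\Cal E(r_n)=\Cal E(u_n)-\Cal E(U)+o(1)\le\Cal E_c-\tfrac12\Cal E(U)
$$
for large $n$. This level is admissible, so $r_n$ is bounded in $S(J^n)$. The limit $r$ of $r_n$ belongs to $S(J)$ and solves \eqref{4.eq} in $\Omega_\infty$ with zero data. The Strichartz estimate gives $\|r\|_S\le C\|r\|_S^5$ on every interval containing $0$, so $r=0$. By interpolation, $r_n\to0$ in $L^4_{loc}(J;L^8_{loc})$. Approximating $U$ in $S(J)$ by bounded functions with compact support, we conclude that
\begin{equation}\label{4.cross}
\|U^4r_n\|_{L^1(J^n;L^2)}+\|Ur_n^4\|_{L^1(J^n;L^2)}\to0.
\end{equation}

{\it Step 3. Convergence of linear waves.} Let $\psi_n\in E(\Omega_n)$ converge strongly to $\psi\in E(\Omega_\infty)$. Let $y_n$ and $y$ be the solutions of the linear wave equation in $\Omega_n$ and $\Omega_\infty$ with these data. We claim that
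\begin{equation}\label{4.lin}
\sup_{|t|\le T_n}\|y_n(t)-y(t)\|_{L^6}\to0.
\end{equation}
By density and conservation of energy, it is enough to treat $\psi_n=\psi\in C_0^\infty(\Omega_\infty)^2$. Let $|s_n|\le T_n$. If $s_n\to s\in\R$, then $\xi_{y_n}(s_n)\wto\xi_y(s)$ by the observation in Step 1 and uniqueness for the linear problem. The energies are equal, so the convergence is strong. If $|s_n|\to\infty$, then $\|y(s_n)\|_{L^6}\to0$ by the decay of free waves. Moreover, $\|y_n(s_n)\|_{L^6}\to0$ by Lemma \ref{Lem4.key}. Indeed, in the original variables the data are supported in a ball of radius $Ch_n$, and the time $h_n|s_n|$ tends to zero by \eqref{4.T}. This proves \eqref{4.lin}.

{\it Step 4. An approximate solution.} Let $U_n$ solve the \emph{linear} Dirichlet problem
$$
\Box U_n=-U^5\ \text{ in }\Omega_n,\qquad \xi_{U_n}(0)=\phi_n.
$$
We apply \eqref{4.lin} to the data $\phi_n$ and, for almost every $s$, to the data $(0,U^5(s)|_{\Omega_n})$. Since $U^5\in L^1(J;L^2)$, the Duhamel formula and dominated convergence give $\|U_n-U\|_{L^\infty(J^n;L^6)}\to0$. Both $U_n$ and $U$ are bounded in $L^4(J^n;L^{12})$ by the Strichartz estimates. So \eqref{2.int} yields $\|U_n-U\|_{S(J^n)}\to0$.

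The function $\tilde u_n=U_n+r_n$ has the same data as $u_n$, is bounded in $S(J^n)$, and satisfies in $\Omega_n$
$$
\Box\tilde u_n+\tilde u_n^5=\big[(U_n+r_n)^5-(U+r_n)^5\big]+\big[(U+r_n)^5-U^5-r_n^5\big].
$$
Both brackets tend to zero in $L^1(J^n;L^2)$, the second one by \eqref{4.cross}. By Lemma \ref{Lem4.stab}, $u_n$ is bounded in $S(J^n)$. This contradicts \eqref{4.blow} and proves the theorem.
\end{proof}

We now pass to equation \eqref{1.wave} with a force $\nu\in M_b$. Let $f\in C^1(\R)$ and $F(u)=\int_0^uf(s)\,ds$. We assume that, for some $\alpha>0$ and $\kappa\ge0$,
\begin{equation}\label{4.f}
|f'(u)|\le C(1+u^4),\quad f(u)u\ge-C,\quad F(u)\le\alpha f(u)u+C,\quad\lim_{|u|\to\infty}\frac{f(u)}{u^5}=\kappa.
\end{equation}
This class contains both the sub-quintic and the quintic nonlinearities of \cite{XKSZ}. Note that $F(u)\ge-C(1+|u|)$.

By a solution we mean a function $u=z+w$ such that $z=v_\nu$ and
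\begin{equation}\label{4.w}
\Cal Lw+f(z+w)=0,\qquad\xi_w\in C(E),\qquad w\in L^4_{loc}(L^{12}).
\end{equation}
We put $\xi_u=\xi_{v_\nu}+\xi_w$. These are the left-continuous Shatah--Struwe solutions of \cite{SZ}.

Let $u=z+w$ and $u'=z'+w'$ be two solutions, possibly with different forces. By the H\"older inequality,
$$
\|f(u)-f(u')\|\le C\big(1+\|u\|^4_{L^{12}}+\|u'\|_{L^{12}}^4\big)\|u-u'\|_{L^6}.
$$
Hence the Gronwall lemma gives, on $I=[\tau,\tau+1]$,
\begin{equation}\label{4.lip}
\|\xi_{w-w'}\|_{C(I;E)}\le C\big(\|\xi_{w-w'}(\tau)\|_E+\|z-z'\|_{C(I;L^6)}\big),
\end{equation}
where $C$ depends only on the norms of $u$ and $u'$ in $L^4(I;L^{12})$.

We also record the energy identity. Let $\Cal Lw+f(u)=g$ with $u=z+w$, where $\xi_z$ is bounded in $E$ and $f(u),g\in L^1_{loc}(L^2)$. Multiplication by $\Dt w+cw$ gives
\begin{equation}\label{4.en}
\Phi'+b\Phi+\Psi=(f(u),\Dt z+cz)+(g,\Dt w+cw),
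\end{equation}
where
\begin{gather*}
\Phi=q_1(\xi_w)+\int_\Omega F(u)\,dx,\qquad\Psi=q_2(\xi_w)+\int_\Omega\big(cf(u)u-bF(u)\big)\,dx,\\
q_1=\tfrac12\|\xi_w\|_E^2+\tfrac12(1+c\gamma)\|w\|^2+c(w,\Dt w),\\
q_2=(\gamma-c)\|\Dt w\|^2+c\|\Nx w\|^2+c\|w\|^2-bq_1.
\end{gather*}
We fix first $c>0$ and then $b>0$ so small that $q_1$ and $q_2$ are positive definite on $E$ and $cf(u)u-bF(u)\ge-C$.

\begin{theorem}\label{Th4.wp}
Let \eqref{4.f} hold. For all $\nu\in M_b$, $\tau\in\R$ and $\xi_\tau\in E$, equation \eqref{1.wave} with the force $\nu$ has a unique solution on $[\tau,\infty)$ with $\xi_u(\tau)=\xi_\tau$. For $t\ge\tau$ it satisfies
\begin{gather}
\|\xi_u(t)\|_E\le Q(\|\xi_\tau\|_E)e^{-b(t-\tau)/2}+Q(\|\nu\|_{M_b}),\label{4.dis}\\
\|u\|_{L^{7/2}(t,t+1;L^{14})}\le Q\big(\|\xi_u(t)\|_E+\|\nu\|_{M_b}\big).\label{4.es}
\end{gather}
\end{theorem}

\begin{proof}
Uniqueness follows from \eqref{4.lip}. Assume first that $\nu=g\,dt$ with $g\in L^1_{loc}(L^2)$. A contraction argument based on \eqref{2.str} gives a local solution, which can be continued as long as its $S$-norm stays finite. Identity \eqref{4.en} with $z=0$ shows that, for large $C_0$, the function $Y=(\Phi+C_0)^{1/2}$ satisfies $Y'+\frac b2Y\le C+C\|g\|$. This gives \eqref{4.dis}.

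Thus $\|\xi_u\|_E\le R$ on the part of $[t,t+1]$ where $u$ exists, with $R=Q(\|\xi_u(t)\|_E+\|\nu\|_{M_b})$. By Theorem \ref{Th4.es} (or by \eqref{2.str} if $\kappa=0$), the solutions of $\Box\tilde u+\kappa\tilde u^5=0$ with data of norm at most $R$ are bounded in $S$ on unit intervals by some $M=M(R)$. We write our equation as
$$
\Box u+\kappa u^5=G:=g-\gamma\Dt u-u-(f(u)-\kappa u^5).
$$
If $\|u\|_{S(I)}\le M+2$, then the last condition in \eqref{4.f} gives, for every $\eb>0$,
$$
\|G\|_{L^1(I;L^2)}\le\|g\|_{L^1(I;L^2)}+\eb(M+2)^5+C_{\eb,R}|I|.
$$
Fix $\eb$ with $\eb(M+2)^5\le\eta(M)/2$. Split $[t,t+1]$ into intervals $I$ on which the other two terms add up to at most $\eta(M)/2$. Their number can be bounded in terms of $R$ and $\|\nu\|_{M_b}$. On each of them, Lemma \ref{Lem4.stab} and a continuity argument give $\|u\|_{S(I)}\le M+1$. Hence the solution is global, and \eqref{4.es} follows from \eqref{2.str}.

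For a general $\nu$, let $g_n$ be its mollifications in time. Then $\|g_n\|_{M_b}\le\|\nu\|_{M_b}$, and $v_{g_n}\to v_\nu$ in $C_{loc}(H^1_0)$, since $v_{g_n}$ is the mollification of $v_\nu$. Let $v_{g_n}+w_n$ be the solution with the force $g_n$ and $\xi_{w_n}(\tau)=\xi_\tau-\xi_{v_\nu}(\tau)$. By \eqref{4.lip} and the bounds already proved, $\xi_{w_n}$ is a Cauchy sequence in $C_{loc}(E)$. Its limit gives the required solution. In view of \eqref{2.vb}, estimate \eqref{4.dis} and estimate \eqref{4.es} with $t=\tau$ pass to the limit, with a larger $Q$. By uniqueness, \eqref{4.es} holds for all $t\ge\tau$.
\end{proof}

\section{Application 1. Damped wave equation with a measure as external force}\label{s5}

Let \eqref{4.f} hold and let $\mu\in M_b$ be arbitrary. Theorem \ref{Th4.wp} defines processes $U_\nu(t,\tau)$ in $E$, $\nu\in\Cal H(\mu)$, which have a common bounded absorbing set and satisfy $U_\nu(t+h,\tau+h)=U_{T(h)\nu}(t,\tau)$. Their weak uniform attractor $\Cal A$ is the set of weak limits of the sequences
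\begin{equation}\label{5.seq}
U_{\nu_n}(0,-t_n)\xi_n,\qquad\nu_n\in\Cal H(\mu),\quad t_n\to\infty,\quad\xi_n\text{ bounded in }E.
\end{equation}
A strong uniform attractor exists if and only if all these sequences are precompact in $E$, and then it coincides with $\Cal A$, see \cite{CV,SZ}.

\begin{definition}
The set $\KK$ of backward trajectories consists of all pairs
$$
(u,\xi)=\big(z+w,\ \zeta+\xi_w(0)\big),
$$
where $(z,\zeta)\in\VV$ and $w$ solves \eqref{4.w} on $\R_-$ with $\xi_w$ bounded in $E$.
\end{definition}

By Lemma \ref{Lem2.hull}, such a $u$ is a bounded solution on $\R_-$ with some force $\nu\in\Cal H(\mu)$. Hence $\xi_u(t)\in\Cal A$ for all $t\le0$. Theorem \ref{Th4.wp} and \eqref{2.vb} give a constant $R$ such that
\begin{equation}\label{5.b}
\|\xi_u\|_{L^\infty(I_k;E)}+\|\xi_w\|_{C(I_k;E)}+\|u\|_{L^{7/2}(I_k;L^{14})}\le R
\end{equation}
for all elements of $\KK$ and all $k$. Moreover,
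\begin{equation}\label{5.duh}
\xi_w(t)=-\int_{-\infty}^t\Sigma(t-s)\big(0,f(u(s))\big)\,ds.
\end{equation}
So $w$, and with it $(z,\zeta)$, is determined by $(u,\xi)$.

\begin{theorem}\label{Th5.main}
Let $\Omega\subset\R^3$ be a smooth bounded domain, let $f$ satisfy \eqref{4.f}, and let $\mu\in M_b$. Then
\begin{equation}\label{5.rep}
\Cal A=\{\xi:\ (u,\xi)\in\KK\},
\end{equation}
and the following conditions are equivalent:

{\rm(a)} the set $\{\xi_v(t):t\in\R\}$ is precompact in $E$;

{\rm(b)} a strong uniform attractor exists;

{\rm(c)} the weak uniform attractor $\Cal A$ is compact in $E$.

\noindent If they hold, then $\VV$ is compact in $\XX$ and the two-sided estimate \eqref{1.main} is valid for $0<\eb\le R_0/2$. In particular,
\begin{equation}\label{5.ent}
\HH_\eb(\Cal A,E)\le D\log_2\frac{R_0}\eb+\HH_{\eb/K}(\VV,\XX)
\end{equation}
and $\dim_f\VV\le\dim_f\KK\le\dim_f\VV+D$. The constants $D$, $K$ and $R_0$ are independent of $\eb$.
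\end{theorem}

\begin{proof}
{\it Step 1. Passage to the limit.} Let $(z_n,\zeta_n)\in\VV$ converge weakly to $(z,\zeta)$. Let $w_n$ solve \eqref{4.w} with $z=z_n$ on $[-t_n,0]$, with bounded data, where either $t_n$ is constant or $t_n\to\infty$. By Theorem \ref{Th4.wp}, the functions $u_n=z_n+w_n$ are uniformly bounded in the energy norm and in the Strichartz norms on unit intervals. Consequently $\Dt^2w_n$ is bounded in $L^\infty(H^{-1})$. Along a subsequence we thus have, for every $t$,
\begin{equation}\label{5.conv}
\xi_{w_n}(t)\wto\xi_w(t)\ \text{in }E,\qquad u_n(t)\to u(t)\ \text{in }L^2,\qquad f(u_n(t))\wto f(u(t))\ \text{in }L^{6/5},
\end{equation}
where $u=z+w$. The limit inherits the bounds, so $f(u)\in L^1_{loc}(L^2)$ and $w$ solves \eqref{4.w}. If we take $z_n=z$, $t_n=n$ and zero data, we see that every $(z,\zeta)\in\VV$ is generated by some element of $\KK$.

{\it Step 2. The representation formula.} A sequence \eqref{5.seq} can be written as $\zeta_n+\xi_{w_n}(0)$, where $(z_n,\zeta_n)=(v_{\nu_n}|_{\R_-},\xi_{v_{\nu_n}}(0))$. These pairs belong to $\VV$ by Lemma \ref{Lem2.hull}. By the compactness of $\VV$ and Step 1, any weak limit of the sequence has the form $\zeta+\xi_w(0)$. This is one inclusion in \eqref{5.rep}.

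Conversely, let $(z+w,\zeta+\xi_w(0))\in\KK$ and let $(T(h_n)v|_{\R_-},\xi_v(h_n))$ converge weakly to $(z,\zeta)$. Fix $m\in\mathbb N$. By Step 1 on $[-m,0]$ and uniqueness,
$$
U_{T(h_n)\mu}(0,-m)\big(\xi_v(h_n-m)+\xi_w(-m)\big)\wto\zeta+\xi_w(0)\qquad\text{as }n\to\infty.
$$
The data are bounded uniformly in $n$ and $m$, and the weak topology is metrizable on bounded sets. A diagonal argument gives $\zeta+\xi_w(0)\in\Cal A$.

{\it Step 3. {\rm(a)} implies {\rm(b)}.} We apply the energy method \cite{Ball,MRW} to the component $w$. Take a sequence \eqref{5.seq} and a subsequence as in Steps 1 and 2. By (a) and Lemma \ref{Lem2.hull}, all values $\xi_{z_n}(t)$ lie in the compact set $\Cal A_{lin}$. Hence $\zeta_n\to\zeta$ strongly. Also, the functions $y_n=\Dt z_n+cz_n$ satisfy $\sup_{n,t}\|Q_Ny_n(t)\|\to0$ as $N\to\infty$, and they converge weakly-star in $L^\infty(\R_-;L^2)$ to $y=\Dt z+cz$. By \eqref{4.en}, for fixed $T$ and large $n$,
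\begin{equation}\label{5.en}
\Phi_n(0)=e^{-bT}\Phi_n(-T)+\int_{-T}^0e^{bt}\big[(f(u_n),y_n)-\Psi_n\big]\,dt.
\end{equation}
The sequence $f(u_n)$ is bounded in $L^1(-T,0;L^2)$, so the contribution of $Q_Ny_n$ is small uniformly in $n$. By \eqref{5.conv} and dominated convergence, $P_Nf(u_n)\to P_Nf(u)$ strongly in $L^1(-T,0;L^2)$. Therefore
$$
\int_{-T}^0e^{bt}(f(u_n),y_n)\,dt\to\int_{-T}^0e^{bt}(f(u),y)\,dt.
$$
Further, $\Psi_n\ge-C$, and $\liminf\Psi_n(t)\ge\Psi(t)$ by \eqref{5.conv} and the Fatou lemma. Comparing \eqref{5.en} with the same identity for $w$, we obtain $\limsup\Phi_n(0)\le\Phi(0)+Ce^{-bT}$ for every $T$. Both terms of $\Phi$ are lower semicontinuous under the convergence \eqref{5.conv}. Hence $q_1(\xi_{w_n}(0))\to q_1(\xi_w(0))$, and $\xi_{w_n}(0)$ converges strongly. This proves (b). Clearly, (b) implies (c).

{\it Step 4. {\rm(c)} implies {\rm(a)}.} Under (c), the values $u(t)$ of all $(u,\xi)\in\KK$ lie in a compact subset of $L^6$. So $\|u(t)\mathbf 1_{|u(t)|>M}\|_{L^6}\to0$ uniformly as $M\to\infty$. By \eqref{5.b} and the first inequality in \eqref{2.int},
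\begin{equation}\label{5.om}
\omega(M):=\sup_{(u,\xi)\in\KK}\ \sup_{k\ge0}\|u\mathbf 1_{|u|>M}\|_{L^4(I_k;L^{12})}\to0\qquad\text{as }M\to\infty.
\end{equation}
Let $M\ge1$ and $u^M=\max\{-M,\min\{u,M\}\}$. Then $\|f(u)-f(u^M)\|_{L^1(I_k;L^2)}\le C\omega(M)^4$. For fixed $M$, the functions $f(u^M(t))$ are bounded in $H^1(\Omega)$, so they form a precompact subset of $L^2$. Formula \eqref{5.duh} now gives
$$
\limsup_{N\to\infty}\ \sup_{\KK}\|Q_N\xi_w(0)\|_E\le C\omega(M)^4
$$
for every $M$. Thus the vectors $\xi_w(0)$ form a precompact set. By \eqref{5.rep} and (c), so do the vectors $\zeta=\xi-\xi_w(0)$. By Step 1 they include all $\xi_v(h)$, and (a) follows.

{\it Step 5. The entropy.} We apply Theorem \ref{Th3.main} with
$$
W=\{w:\ \xi_w\in C(I_0;E)\},\quad X=C(I_0;L^6),\quad X_0=C(I_0;L^2),\quad\tr w=\xi_w(0).
$$
The embedding $W\subset X_0$ is compact by the Arzel\`a--Ascoli theorem. The sequences $w$ are bounded by \eqref{5.b}, and $\pi\KK=\VV$ by Step 1. Condition \eqref{3.B} is estimate \eqref{4.lip}. To check \eqref{3.A}, note that for $M\ge1$
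$$
|f(u)-f(u')|\le C\big(M^4+|u|^4\mathbf 1_{|u|>M}+|u'|^4\mathbf 1_{|u'|>M}\big)|\bar u|.
$$
Hence
$$
\|f(u)-f(u')\|_{L^1(I_j;L^2)}\le C\omega(M)^4\|\bar u_j\|_X+CM^4\|\bar u_j\|_{X_0},
$$
and \eqref{3.A} follows from \eqref{5.duh} and \eqref{5.om}. This proves \eqref{1.main}. The set $\VV$ is compact by Lemma \ref{Lem2.hull}. Finally, by \eqref{5.rep}, $\Cal A$ is the image of $\KK$ under a $1$-Lipschitz map, which gives \eqref{5.ent}.
\end{proof}

We next compare \eqref{5.ent} with \eqref{1.old}.

\begin{proposition}\label{Prop5.old}
Let $0<\eb<1$, and let $\Pr:\Cal H(\mu)\to M_b$ be any map such that $\|\Pr\nu\|_{M_b}\le C_0$ and
$$
\sup_{t\in\R}\|\xi_{v_\nu}(t)-\xi_{v_{\Pr\nu}}(t)\|_E\le\eb,\qquad\nu\in\Cal H(\mu).
$$
Then, with $\ell=1+\delta^{-1}\ln(1/\eb)$ and $K$ independent of $\eb$,
$$
\HH_{K\eb}(\VV,\XX)\le\HH_\eb\big(\Pr\Cal H(\mu),M_b([-\ell,0],L^2)\big).
$$
\end{proposition}

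\begin{proof}
Let $\Pr\nu$ and $\Pr\nu'$ be $2\eb$-close in $M_b([-\ell,0],L^2)$. By \eqref{2.v} and \eqref{2.vb},
$$
\|\xi_{v_\nu}(t)-\xi_{v_{\nu'}}(t)\|_E\le C\eb+C\min\{1,e^{-\beta(t+\ell)}\},\qquad t\le0.
$$
After multiplication by $e^{\delta t}$, the right-hand side is at most $C\eb+Ce^{-\delta\ell}\le K\eb$. Applying this to the shifts of $\mu$, we obtain the required covering of $\VV_0$. It remains to use Lemma \ref{Lem2.hull}.
\end{proof}

\begin{remark}
For weakly regular, uniformly non-atomic $\mu$, the operators $\Pr(\eb)$ of \cite{XKSZ} satisfy these assumptions by \cite[Lemma 4.4]{XKSZ}. They commute with shifts and take values in functions with finitely many Fourier modes, so (a) holds as well. Thus Theorem \ref{Th5.main} contains \cite[Theorem 4.3]{XKSZ} and extends it to quintic nonlinearities. The arguments of this section do not involve the boundary. With Theorem \ref{Th4.wp} replaced by the corresponding results of \cite{SZ}, they apply to periodic boundary conditions and also give \cite[Theorem 5.1]{XKSZ}.
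\end{remark}

\section{Application 2. 2D Navier--Stokes system}\label{s6}

Let now $\Omega\subset\R^2$ be a smooth bounded domain. Let $H$ and $V$ be the closures of the smooth, compactly supported solenoidal fields in $L^2$ and $H^1_0$. In this section $e_n$, $\lambda_n$, $P_N$ and $Q_N$ refer to the Stokes operator $A$. We consider
\begin{equation}\label{6.ns}
\Dt u+Au+B(u,u)=\nu,\qquad\nu\in\Cal H(g),
\end{equation}
where $B(u,u')$ is the Leray projection of $(u\cdot\Nx)u'$. The force $g$ is an arbitrary element of $L^2_b(\R,V')$, that is, $\sup_t\|g\|_{L^2(t,t+1;V')}<\infty$, and its hull is taken in the local weak topology. We put
$$
E=H,\quad W=L^2(I_0;V)\cap H^1(I_0;V'),\quad X=L^4(I_0\times\Omega),\quad X_0=L^2(I_0\times\Omega),
$$
and $\tr w=w(0)$, $0<\delta<\beta:=\lambda_1$. Then $W\subset C(I_0;H)$, and $W\subset X_0$ is compact. We will use the inequalities
\begin{equation}\label{6.lad}
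\|y\|_{L^4}^2\le C\|y\|\,\|\Nx y\|,\qquad\|B(y,y')\|_{V'}\le\big\||y|\,|y'|\big\|.
\end{equation}
The first one shows that $W\subset X$.

The following facts are classical \cite{CV}. Problem \eqref{6.ns} is well posed and uniformly dissipative in $H$, and it has a bounded complete solution for every $\nu\in\Cal H(g)$. The pieces of all such solutions on unit intervals are uniformly bounded in $W$. Their values at $t=0$ form the weak uniform attractor $\Cal A$.

Let $v_\nu$ be the bounded solution of $\Dt v_\nu+Av_\nu=\nu$, and let $v=v_g$. For each $t$, the value $v_\nu(t)$ depends weakly continuously on $\nu$. We set
\begin{align*}
\VV&=\{(v_\nu|_{\R_-},v_\nu(0)):\ \nu\in\Cal H(g)\},\\
\KK&=\{(u|_{\R_-},u(0)):\ u\text{ is a bounded complete solution of \eqref{6.ns} for some }\nu\in\Cal H(g)\}.
\end{align*}

\begin{theorem}\label{Th6.main}
For every $g\in L^2_b(\R,V')$ the following conditions are equivalent:

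{\rm(a)} the set $\{v(t):t\in\R\}$ is precompact in $H$;

{\rm(b)} a strong uniform attractor exists in $H$;

{\rm(c)} $\Cal A$ is compact in $H$.

\noindent If they hold, then $\VV$ is compact in $\XX$, and estimates \eqref{1.main} and \eqref{5.ent} are valid for $0<\eb\le R_0/2$.
\end{theorem}

\begin{proof}
For $(u,u(0))\in\KK$, the function $w=u-v_\nu$ is the unique bounded solution on $\R_-$ of $\Dt w+Aw=-B(u,u)$. In particular, it is determined by $u$, and $\pi\KK=\VV$. The bounded solution of $\Dt y+Ay=G$ satisfies
\begin{equation}\label{6.lin}
\|y_k\|_W\le C\sum_{j\ge k}e^{-\lambda_1(j-k)}\|G\|_{L^2(I_j;V')}.
\end{equation}

{\it Step 1. {\rm(a)} implies {\rm(b)}.} Under (a), all values $v_\nu(t)$ lie in a compact subset of $H$, and the functions $P_Nv_\nu$ are equicontinuous. So weak convergence $\nu_n\to\nu$ implies that $v_{\nu_n}\to v_\nu$ in $C_{loc}(\R;H)$ and, by \eqref{6.lad}, in $L^4_{loc}(\R;L^4)$. In particular, $\VV$ is compact in $\XX$.

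Let $u_n=v_{\nu_n}+w_n$ be solutions on $[-t_n,0]$ with bounded data, where $t_n\to\infty$. Along a subsequence, $\nu_n\to\nu$ weakly, $w_n\wto w$ in $W$, $w_n\to w$ in $X_0$, and $w_n(s)\to w(s)$ in $H$ for some $s\in(-1,0)$. The limit $u=v_\nu+w$ solves \eqref{6.ns} on $I_0$. The energy identity reads
$$
\frac12\|w_n(0)\|^2+\int_s^0\|\Nx w_n\|^2\,dt=\frac12\|w_n(s)\|^2+\int_s^0\big((u_n\cdot\Nx)w_n,v_{\nu_n}\big)\,dt,
$$
and the same identity holds for $w$. We have $(u_n\cdot\Nx)w_n\wto(u\cdot\Nx)w$ in $L^{4/3}(I_0\times\Omega)$ and $v_{\nu_n}\to v_\nu$ in $X$, so the right-hand sides converge. Hence $\limsup\|w_n(0)\|\le\|w(0)\|$, and $u_n(0)\to u(0)$ strongly. This proves (b), and (b) implies (c).

{\it Step 2. {\rm(c)} implies {\rm(a)}.} Under (c), $\|Q_Nu(t)\|\to0$ uniformly in $t$ and in $(u,u(0))\in\KK$. By \eqref{6.lad},
\begin{equation}\label{6.om}
\omega(N):=\sup_{\KK}\ \sup_{k\ge0}\|Q_Nu_k\|_X\to0\qquad\text{as }N\to\infty.
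\end{equation}
Thus $\|B(u,u)-B(P_Nu,P_Nu)\|_{L^2(I_k;V')}\le C\omega(N)$, while $B(P_Nu,P_Nu)$ is bounded in $L^\infty(H)$ for fixed $N$. By \eqref{6.lin} and parabolic smoothing, the vectors $w(0)$ lie in the $C\omega(N)$-neighbourhood in $H$ of a bounded subset of $V$. So they form a precompact set, and so do the vectors $v_\nu(0)=u(0)-w(0)$.

{\it Step 3. The entropy.} For two elements of $\KK$ we have $\Dt\bar w+A\bar w=G$, where $G=-B(u,\bar u)-B(\bar u,u')$. The functions $P_Nu$ and $P_Nu'$ are bounded pointwise by a constant $C_N$. Hence \eqref{6.lad} gives
$$
\|G\|_{L^2(I_j;V')}\le2\omega(N)\|\bar u_j\|_X+2C_N\|\bar u_j\|_{X_0},
$$
and \eqref{3.A} follows from \eqref{6.lin} and \eqref{6.om}. Next, let $m(t)=\|u\|_{L^4}+\|u'\|_{L^4}$, so that $\|G\|_{V'}\le m(\|\bar z\|_{L^4}+\|\bar w\|_{L^4})$. Multiplying the equation by $\bar w$ and using \eqref{6.lad}, we get
$$
\frac d{dt}\|\bar w\|^2+\frac12\|\Nx\bar w\|^2\le Cm^4\|\bar w\|^2+Cm^2\|\bar z\|_{L^4}^2.
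$$
Since $\int_{I_k}m^4\,dt\le C$, the Gronwall lemma bounds $\bar w$ in $C(I_k;H)\cap L^2(I_k;V)$ by $C(\|\bar w(-k-1)\|+\|\bar z_k\|_X)$. The equation gives the same bound for $\Dt\bar w$ in $L^2(I_k;V')$. This is \eqref{3.B}, and Theorem \ref{Th3.main} completes the proof.
\end{proof}

\begin{remark}
If $g$ is weakly normal, then by \cite[Lemma 6.4]{XKSZ} and \eqref{6.lad} the response to $(1-\Pr(\eb^2))\nu$ is $O(\eb)$ both in $H$ and in $X$. So (a) holds, and the proof of Proposition \ref{Prop5.old} recovers \cite[Theorem 6.3]{XKSZ}, where the same rescaling of $\eb$ is made.
\end{remark}

\section{Examples and concluding remarks}\label{s7}

Unless stated otherwise, the examples concern equation \eqref{1.wave} with $f$ satisfying \eqref{4.f}. We write $E^1=(H^2\cap H^1_0)\times H^1_0$.

\begin{example}[Periodic kicks]
Let $\mu$ be a time-periodic $H^1_0$-valued measure of locally finite variation, for instance a fixed element of $H^1_0$ times the sum of the Dirac masses at the integers. By \eqref{2.v}, $\xi_v$ is periodic and bounded in $E^1$. Hence $v$ is Lipschitz in $H^1_0$ and, by the equation, $\xi_v$ has finite variation in $E$ over a period. So $\VV_0$ is the range of a curve of finite variation in $\XX$ and can be covered by $C/\eb$ balls of radius $\eb$. By Theorem \ref{Th5.main}, the strong uniform attractor exists and $\dim_f\Cal A\le D+1$.
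\end{example}

\begin{example}[Forces outside the known classes]
Let $\chi\in C_0^\infty(0,1)$ have non-zero integral, and let
$$
v(t)=\sum_{n\ge1}4^{-n}\chi(t-n)\sin(2^nt)\,e_n,\qquad\mu=\Cal Lv.
$$
On $[n,n+1]$ we have $\mu=(-\chi(t-n)\sin(2^nt)+o(1))e_n$. So $\mu\in M_b$, and $\int_n^{n+1}\sin(2^nt)(\mu(dt),e_n)$ does not tend to zero. This integral does tend to zero for measures with finite-dimensional range and for forces which are uniformly smooth in time. Weakly regular measures are limits in $M_b$ of sums of these two types \cite{XKSZ}, so $\mu$ is not weakly regular. On the other hand, $\xi_v$ is Lipschitz in $E$, vanishes for $t\le0$, and satisfies $\|\xi_v(t)\|_E\le C2^{-t}$. Thus (a) holds and $\VV_0$ is covered by $C\eb^{-1}\log_2(1/\eb)$ balls of radius $\eb$. Again $\dim_f\Cal A\le D+1$.

For the Navier--Stokes system, take $g=\sum_{n\ge1}2^n\lambda_n^{1/2}\mathbf 1_{[n,n+4^{-n}]}(t)\,e_n$. The norm of $g$ in $L^2(n,n+4^{-n};V')$ equals one and is carried by the $n$th mode, so $g$ is not weakly normal. The $n$th mode of the response never exceeds $2^{-n}\lambda_n^{1/2}$, so Theorem \ref{Th6.main} applies.
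\end{example}

\begin{example}[Regular forces]
Let $\mu\in M_b(\R,H^1_0)$ or $\mu\in H^1_b(\R,L^2)$. Then $\xi_v$ is bounded in $E^1$. In the second case this is seen by differentiating the linear equation in time. The $\eb$-entropy of a ball of $E^1$ in $E$ is $O(\eb^{-3})$. On $I_k$ we need the accuracy $\eb_k=\eb e^{\delta k}$, and only the indices with $\eb_k\le C$ matter. Since $v$ is Lipschitz in $H^1_0$, it suffices to specify its values at $C/\eb_k$ points of $I_k$. This contributes $C\eb_k^{-4}$ to the entropy of $\VV$. Summing over $k$ and using \eqref{5.ent}, we get $\HH_\eb(\Cal A,E)\le C\eb^{-4}$.
\end{example}

The last example shows that $\VV$ cannot be replaced by $\Cal A_{lin}$ in \eqref{5.ent}, and that $\KK$ cannot be replaced by $\Cal A$ in the lower bound \eqref{1.main}.

\begin{example}
Let $\Omega$ be the unit ball, so that $e_1$ is a multiple of $\sin(\pi|x|)/|x|$. Consider the continuous scalar functions supported in $[-1,0]$ and bounded by one. We place the terms of a dense sequence of them along the time axis, each infinitely often and with gaps tending to infinity, and call the result $g$. Let $\mu=g(t)e_1$. Its hull contains $g_0(t)e_1$ for every function $g_0$ of the above kind. If $f=0$, then $\Cal A=\Cal A_{lin}$ is a compact subset of a plane. We claim that $\dim_f\Cal A=\infty$ if $f(u)=u^5$.

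The radial function $e_1^5$ is not a finite combination of eigenfunctions, because $r^{-4}\sin^5(\pi r)$ is not a trigonometric polynomial. Non-zero solutions of $y''+\gamma y'+(\lambda+1)y=0$ with distinct values of $\lambda$ are linearly independent on $(0,1)$. Hence the vectors $\Sigma(t)(0,e_1^5)$, $0<t<1$, span an infinite-dimensional space. So, for any $m$, we can choose $a_1,\dots,a_m\in C_0^\infty(-1,0)$ with disjoint supports such that the vectors
$$
\psi_i=\int_{-1}^0a_i(t)^5\,\Sigma(-t)(0,e_1^5)\,dt,\qquad i=1,\dots,m,
$$
are linearly independent. For $p$ in the closed unit ball of $\R^m$ and small $s>0$, put $z=s\sum_ip_i^{1/5}a_i(t)e_1$. Then $\Cal Lz\in\Cal H(\mu)$, its response is $z$, and $\xi_z(0)=0$. Let $w$ be the solution of \eqref{4.w} which vanishes for $t\le-1$. By \eqref{5.rep}, $\xi_w(0)\in\Cal A$, and by \eqref{4.lip} this point depends continuously on $p$. The Strichartz estimate gives $\|w\|_{S(I_0)}=O(s^5)$, so \eqref{5.duh} yields
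$$
\xi_w(0)=-s^5\sum_{i=1}^mp_i\psi_i+O(s^9),
$$
uniformly in $p$. Let $P:E\to\R^m$ be a bounded linear map which sends $\psi_i$ to the standard basis. For small $s$, the map $p\mapsto-s^{-5}P\xi_w(0)$ differs from the identity by at most $1/2$. By the Brouwer theorem, its image contains a ball. Thus $P\Cal A$ has interior points, and $\dim_f\Cal A\ge m$. Since $m$ is arbitrary, the claim is proved. By \eqref{5.ent}, we also have $\dim_f\VV=\infty$.
\end{example}

\begin{remark}
In view of this example, no quantity depending only on the force can describe $\HH_\eb(\Cal A,E)$ from both sides up to a logarithmic term. The logarithmic term in \eqref{1.main} is needed too. For $\mu=0$ the set $\VV$ is a point, while $\Cal A$ is the global attractor. It is connected, so its dimension is at least one as soon as there are two equilibria.
\end{remark}

\begin{remark}
Theorem \ref{Th4.es} is proved by contradiction and gives no explicit function $Q$. Accordingly, we have no explicit bound for $D$ in the quintic case. We have also not treated Neumann boundary conditions, for which the vector fields of Lemma \ref{Lem4.key} would have to be modified.
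\end{remark}

\end{document}
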